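\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\pv}{\operatorname{p.v.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Large self-similar thermals]{Large self-similar solutions of the\\ Boussinesq system with uniform gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The viscous Boussinesq system in $\R^3$ with uniform gravity is shown to have a smooth forward self-similar solution whenever the initial velocity is homogeneous of degree $-1$ and bounded on the unit sphere, and the initial temperature is a scale-invariant measure, that is, $M\delta_0$. The size of the data and the Prandtl number are arbitrary. A principal value term of restricted size may be added to the temperature. The proof rests on an estimate of the temperature profile which does not depend on the velocity.

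For a fluid initially at rest, these solutions are the laminar thermals of fluid mechanics. We prove that for large $M$ the size of every such profile lies between constant multiples of $M^{1/4}$ and $(M\log M)^{1/2}$. At Prandtl number one, every axisymmetric profile has width exactly $2$ and height of exact order $M^{1/2}$.
\end{abstract}

\keywords{Boussinesq system; self-similar solution; large data; point source; laminar thermal.}
\subjclass[2020]{Primary 35C06; Secondary 35Q35, 76D03, 76R10}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{The problem and a summary of the results}

This paper deals with self-similar solutions of the Boussinesq system
\begin{equation}\label{B}
\begin{aligned}
u_t-\Delta u+u\cdot\nabla u+\nabla p&=\theta e_3,\qquad \nabla\cdot u=0,\\
\theta_t-\kappa\Delta\theta+u\cdot\nabla\theta&=0,
\end{aligned}
\qquad x\in\R^3,\ t>0.
\end{equation}
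Here $u$ is the velocity, $\theta$ is the temperature and $e_3=(0,0,1)$. The viscosity is normalized to one, so that $\kappa>0$ is the inverse of the Prandtl number. For each $\lambda>0$, the map
\[
(u,\theta,p)(x,t)\longmapsto(\lambda u,\lambda^3\theta,\lambda^2p)(\lambda x,\lambda^2t)
\]
sends solutions to solutions. The solutions fixed by all these maps are called \textit{self-similar}. They can be written as
\begin{equation}\label{ss}
u(x,t)=t^{-\frac12}U\Bigl(\frac x{\sqrt t}\Bigr),\qquad
\theta(x,t)=t^{-\frac32}\Theta\Bigl(\frac x{\sqrt t}\Bigr),
\end{equation}
with $p=t^{-1}P(x/\sqrt t)$. In terms of the operators
\[
\cL U=-\Delta U-\tfrac12x\cdot\nabla U-\tfrac12U,\qquad
\cA_U\Theta=-\kappa\Delta\Theta+\nabla\cdot\bigl((U-\tfrac x2)\Theta\bigr),
\]
system \eqref{B} reduces to the following equations for the \textit{profile} $(U,\Theta)$:
\begin{align}
\cL U+U\cdot\nabla U+\nabla P&=\Theta e_3,\qquad\nabla\cdot U=0,\label{eqU}\\
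\cA_U\Theta&=0.\label{eqT}
\end{align}

The corresponding initial velocity and temperature are homogeneous of degrees $-1$ and $-3$. If they are locally bounded away from the origin, they have the form
\begin{equation}\label{data}
u_0=\frac{a(x/|x|)}{|x|},\qquad
\theta_0=M\delta_0+\pv\frac{g(x/|x|)}{|x|^3},
\end{equation}
where
\begin{equation}\label{data2}
a,g\in L^\infty(S^2),\qquad\nabla\cdot u_0=0,\qquad\int_{S^2}g=0,\qquad M\in\R.
\end{equation}
The distribution $\theta_0$ is a measure precisely when $g=0$. The case $u_0=0$, $\theta_0=M\delta_0$ with $M>0$ describes heat released at one point of a fluid at rest, and the resulting flow is known as a \textit{thermal}. Its Grashof number is $M$ and its Rayleigh number is $M/\kappa$.

Theorem~\ref{thm:main} provides a smooth self-similar solution for all $\kappa$, $u_0$ and $M$, with a size condition on $g$ alone. Theorem~\ref{thm:size} describes the dimensions of thermals as $M\to\infty$. Both are stated in Section~\ref{sec:main}.

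\subsection{Related results}

For the Navier--Stokes equations, self-similar solutions with large data were first obtained by Jia and \v Sver\'ak \cite{JS}. Korobkov and Tsai \cite{KT} and Bradshaw and Tsai \cite{BT} then gave constructions which rely on the coercivity of $\cL$ in $L^2(\R^3)$.

Brandolese and Karch \cite{BK} carried this theory over to the Boussinesq system in which $e_3$ is replaced by the Newtonian field $\nabla|x|^{-1}$. Discretely self-similar solutions and rougher data were treated by Tsai \cite{T} and by Lai and Tsai \cite{LT}. In that model the temperature scales like the velocity, so both equations contain the coercive operator $\cL$. The introduction of \cite{BK} points out that the estimates in \cite{BK,T} use the special form of the field and do not seem to extend to constant gravity.

For constant gravity, all existence results for self-similar solutions that we know of require small data; see Karch and Prioux \cite{KP}. The well-posedness theorem of Hanachi, Houamed and Zerguine \cite{HHZ} for axisymmetric measure data also assumes that the atomic parts are small. The role of the total heat $M$ at large times was shown by Brandolese and Schonbek \cite{BS}, who found that it can make the kinetic energy grow without bound.

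In fluid mechanics, the profile equations for a thermal go back to Morton \cite{M}, who expanded the solution in powers of a small Rayleigh number. Two laws are in use for strong thermals. Turner's model of a buoyant vortex ring \cite{Tu} gives a radius and a height proportional to $M^{1/4}\sqrt t$. For Stokes flow, the numerical and asymptotic study of Whittaker and Lister \cite{WL} gives a slender column whose height grows like the square root of the Rayleigh number, with a logarithmic correction. The exponent $1/2$ also occurs in formal boundary-layer calculations, such as those of Gostintsev and co-authors. Thus the exponents in Theorem~\ref{thm:size} are not new as predictions. To our knowledge, neither the existence of large thermals nor such bounds have been proved before.

\subsection{Notation}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, and integrals without a domain are taken over $\R^3$. We put $\jx=(1+|x|^2)^{1/2}$, $x'=(x_1,x_2)$, $r=|x'|$ and $x^\perp=(-x_2,x_1,0)$. We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and we set $\chi_R(x)=\chi(|x|/R)$.

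The space of smooth, compactly supported, divergence-free fields is $C^\infty_{c,\sigma}$. Its closure in $H^1(\R^3)$ is denoted by $H$ and carries the norm
\[
\|V\|_H^2=\|\nabla V\|_2^2+\tfrac14\|V\|_2^2 .
\]
Weak solutions of \eqref{eqU} are defined with test fields in $C^\infty_{c,\sigma}$. A pair $(U,\Theta)$ is \textit{axisymmetric} if $U(Qx)=QU(x)$ and $\Theta(Qx)=\Theta(x)$ for every orthogonal matrix $Q$ with $Qe_3=e_3$. Reflections are included, so such a velocity has no swirl. The letters $c$ and $C$ stand for positive constants whose values may change.

\section{Main results}\label{sec:main}

We begin with existence.

\begin{theorem}\label{thm:main}
Let $\kappa>0$, and let $u_0$ and $M$ be as in \eqref{data}--\eqref{data2}, of any size. There is $\eps_0>0$, depending only on $u_0$, $M$ and $\min\{\kappa,1\}$, with the following property. If $g$ satisfies \eqref{data2} and
\begin{equation}\label{gsmall}
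\|g\|_{L^\infty(S^2)}\le\eps_0\kappa^{3/4},
\end{equation}
in particular if $g=0$, then system \eqref{B} has a self-similar solution \eqref{ss} such that
\begin{itemize}
\item $U$ and $\Theta$ are smooth and bounded, together with all their derivatives;
\item $U-e^\Delta u_0\in H^1(\R^3)$;
\item $\Theta-e^{\kappa\Delta}\theta_0\in L^1(\R^3)\cap H^1(\R^3)$, and this function has zero integral.
\end{itemize}
As $t\to0$, we have $u(t)\to u_0$ in $L^2_{\rm loc}(\R^3)$ and $\theta(t)\to\theta_0$ in the sense of distributions. If the data are axisymmetric, the solution can be chosen axisymmetric.
\end{theorem}

In the proof, we solve equation \eqref{eqT} exactly for each given velocity. When $g=0$, the solution has one sign, and its $L^p$ norms are bounded by a multiple of $|M|$ whatever the velocity is (Lemma~\ref{lem:hom}). The buoyancy then enters \eqref{eqU} as a force of known size. We cut off the field $e^\Delta u_0$ inside a large ball, solve finite-dimensional approximations with a uniform energy bound, and pass to the limit.

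By a \textit{thermal with total heat} $M>0$ we mean any weak solution of \eqref{eqU}--\eqref{eqT} with
\[
U\in H^1(\R^3),\qquad\Theta\in L^1(\R^3)\cap H^1(\R^3),\qquad\int\Theta\ud x=M.
\]
By Theorem~\ref{thm:main}, an axisymmetric thermal exists for every $M>0$ and $\kappa>0$. We shall see that the temperature of any thermal is positive and has finite moments. Hence we may define its \textit{height} and its \textit{size} by
\[
Z=\frac1M\int x_3\,\Theta\ud x,\qquad
L=\Bigl(\frac1M\int|x|^2\,\Theta\ud x\Bigr)^{1/2}.
\]
The centre of heat of the flow \eqref{ss} is at the altitude $Z\sqrt t$.

\begin{theorem}\label{thm:size}
Let $(U,\Theta)$ be any thermal with total heat $M\ge2$.
\begin{enumerate}
\item[(i)] For every $\kappa>0$,
\[
cM^{1/4}\le L\le C(\kappa)\,(M\log M)^{1/2}.
\]
\item[(ii)] If $\kappa=1$ and the thermal is axisymmetric, then
\begin{equation}\label{exact}
\nabla\times U=\tfrac12\Theta\,x^\perp,\qquad\frac1M\int r^2\,\Theta\ud x=4,
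\end{equation}
and
\[
cM^{1/2}\le Z\le L\le CM^{1/2}.
\]
\end{enumerate}
The constants $c$ and $C$ are absolute, and $C(\kappa)$ depends only on $\kappa$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} settles the existence question for all data \eqref{data} whose temperature is a measure. It also covers any given datum \eqref{data} once the Prandtl number is small enough. It does not cover an arbitrarily large $g$ at a fixed Prandtl number, and we do not know whether a solution exists in that case. Uniqueness is not claimed.
\end{remark}

\begin{remark}
The $L^2$ estimate of the temperature used in \cite{BK,T} has no direct analogue here. Multiplication of \eqref{eqT} by $\Theta$ gives
\[
\kappa\|\nabla\Theta\|_2^2-\tfrac34\|\Theta\|_2^2=0,
\]
so the lower-order term has the wrong sign. In fact, $\cA_U$ has a one-dimensional kernel (Lemma~\ref{lem:lin}), and the datum $M\delta_0$ selects an element of this kernel.
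\end{remark}

\begin{remark}
By Theorem~\ref{thm:size}(ii), a strong axisymmetric thermal at Prandtl number one is a slender column, and it does not follow the $M^{1/4}$ law. This is a statement about exact self-similar solutions. It does not exclude that law for transient or turbulent flows.
\end{remark}

\section{Construction of self-similar profiles}

\subsection{Velocity-independent estimates}

The first lemma is a stationary form of Nash's $L^1$--$L^\infty$ estimate \cite{N}. Its sign statement is related to the $L^1$ argument of Gallay and Wayne \cite{GW}. The iteration of exact $L^p$ identities is carried out as in \cite[Lemma~4.4]{ZPKC}, but here it starts from $p=1$.

\begin{lemma}\label{lem:hom}
Let $U\in L^6(\R^3)$ be divergence-free. Let $\Theta\in L^1\cap H^1$ be a weak solution of $\cA_U\Theta=0$, and put $M=\int\Theta\ud x$. Then $\Theta$ is everywhere positive, everywhere negative, or identically zero. Moreover,
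\begin{equation}\label{hom:est}
\|\Theta\|_1=|M|,\qquad\|\Theta\|_\infty\le C\kappa^{-3/2}|M|,\qquad
\kappa\|\nabla\Theta\|_2^2=\tfrac34\|\Theta\|_2^2,
\end{equation}
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $F\in C^2(\R)$ be convex, with $F(0)=0$ and with $F'$, $F''$ bounded. Since $\nabla\cdot(U-x/2)=-3/2$, the test functions $F'(\Theta)\varphi$, $\varphi\in C_c^\infty$, give
\begin{equation}\label{chain}
\cA_UF(\Theta)=\tfrac32\bigl(\Theta F'(\Theta)-F(\Theta)\bigr)-\kappa F''(\Theta)|\nabla\Theta|^2
\end{equation}
in the sense of distributions. We test \eqref{chain} with $\chi_R$. The left-hand side is bounded by $C\int_{|x|>R}(1+|U|)|\Theta|\ud x$, which tends to zero because $\Theta\in L^1\cap L^{6/5}$. Therefore
\begin{equation}\label{Fid}
\kappa\int F''(\Theta)|\nabla\Theta|^2\ud x=\frac32\int\bigl(\Theta F'(\Theta)-F(\Theta)\bigr)\ud x.
\end{equation}

First take
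\begin{equation}\label{Feps}
F_\eps(s)=\sqrt{s^2+\eps^2}-\eps,\qquad\text{so that}\qquad0\le sF_\eps'-F_\eps\le\min\{\eps,|s|\}.
\end{equation}
By dominated convergence and \eqref{Fid}, both terms on the right of \eqref{chain} tend to zero in $L^1$ as $\eps\to0$. Thus $\cA_U|\Theta|=0$. We now use the following classical facts \cite{S}. If $b\in L^q_{\rm loc}(\R^3)$ with $q>3$ and $d\in\R$, then every $H^1_{\rm loc}$ solution of $-\kappa\Delta f+b\cdot\nabla f+df=0$ is continuous, and a nonnegative solution is either positive or identically zero. Applied to $\Theta$ and $|\Theta|$, they give the statement on the sign, and hence $\|\Theta\|_1=|M|$.

It remains to consider $\Theta>0$. Fix $p\ge1$ and choose $F(0)=F'(0)=0$ and $F''(s)=s^{p-2}\gamma_n(s)$, where the functions $0\le\gamma_n\in C_c((0,\infty))$ increase to $1$. Then $sF'-F=\int_0^s\sigma F''(\sigma)\ud\sigma$ increases to $s^p/p$. Monotone convergence in \eqref{Fid} yields
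\[
\bigl\|\nabla\Theta^{p/2}\bigr\|_2^2=\frac{3p}{8\kappa}\,\|\Theta\|_p^p .
\]
The case $p=2$ is the last relation in \eqref{hom:est}. By the Sobolev inequality, $\|\Theta\|_{3p}\le(Cp/\kappa)^{1/p}\|\Theta\|_p$ whenever the right-hand side is finite. We apply this with $p=3^j$, $j\ge0$. Since $\sum3^{-j}=3/2$ and $\sum j3^{-j}<\infty$, the $L^\infty$ bound follows.
\end{proof}

\subsection{Temperature equation with a given velocity}

Let $w=\jx^2$, and let $X$ and $Y$ be the Hilbert spaces with the norms
\[
\|f\|_X=\|wf\|_2,\qquad\|f\|_Y^2=\|f\|_X^2+\|\nabla f\|_X^2 .
\]
We have $X\subset L^1$, and $wf\in H^1$ for $f\in Y$. By the Rellich theorem, the map $f\mapsto\jx^sf$ is compact from $Y$ to $L^p$ if $s<2$ and $2\le p<6$. The choice $s=7/4$, $p=2$ shows that $Y$ is compactly embedded in $L^1\cap L^2$.

\begin{lemma}\label{lem:lin}
Let $U$ be divergence-free with $\|U\|_6\le K$. For every $M\in\R$ and every vector field $f\in X$, the problem
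\begin{equation}\label{lin}
\cA_US=\nabla\cdot f,\qquad\int S\ud x=M
\end{equation}
has exactly one solution $S\in Y$, and
\begin{equation}\label{lin:est}
\|S\|_Y\le C(K,\kappa)\bigl(|M|+\|f\|_X\bigr).
\end{equation}
If $M$ is fixed, $U_n\rightharpoonup U$ in $L^6$ and $f_n\rightharpoonup f$ in $X$, then the corresponding solutions satisfy $S_n\rightharpoonup S$ in $Y$.
\end{lemma}

\begin{proof}
\textit{Step 1: Weighted energy estimate.}
For $S\in H^1$ with compact support, integration by parts gives
\[
\langle\cA_US,w^2S\rangle=\kappa\|\nabla S\|_X^2
-\int S^2\Bigl(\frac\kappa2\Delta w^2+\frac12\Bigl(U-\frac x2\Bigr)\cdot\nabla w^2+\frac34w^2\Bigr)\ud x.
\]
Here $\frac14x\cdot\nabla w^2=w^2-w$ and $|\nabla w^2|+|\Delta w^2|\le C\jx^3$. Hence the right-hand side is at least
\[
\kappa\|\nabla S\|_X^2+\tfrac14\|S\|_X^2-C\|\jx^{3/2}S\|_2^2-CK\|\jx^{3/2}S\|_{12/5}^2 .
\]
The last two norms are compact on $Y$. By Ehrling's lemma, there are $c,\lambda>0$, depending only on $K$ and $\kappa$, such that
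\begin{equation}\label{garding}
\langle\cA_US,w^2S\rangle+\lambda\|S\|_2^2\ge c\|S\|_Y^2 .
\end{equation}

Now let $S\in Y$ solve $\cA_US=h+\nabla\cdot f$ with $h,f\in X$. We repeat the calculation with the test function $\chi_Rw^2S$. The terms containing $\nabla\chi_R$ vanish as $R\to\infty$, because $\jx|\nabla\chi_R|\le C$ and $wS\in H^1\subset L^{12/5}$. We obtain
\begin{equation}\label{apriori}
\|S\|_Y\le C(K,\kappa)\bigl(\|S\|_2+\|h\|_X+\|f\|_X\bigr).
\end{equation}
For the operator $\mathcal B=\cA_U+\lambda w^{-2}$, the same estimate holds without the term $\|S\|_2$.

\medskip\noindent
\textit{Step 2: Existence and uniqueness.}
On each ball $B_k=\{|x|<k\}$, the form $\langle\mathcal BS,w^2\varphi\rangle$ is bounded on $H^1_0(B_k)$, and it is coercive by \eqref{garding}. The Lax--Milgram theorem gives solutions of $\mathcal BS=h+\nabla\cdot f$ in $H_0^1(B_k)$, bounded in $Y$ uniformly in $k$. A weak limit solves this equation in $\R^3$, and by Step~1 it is the only solution in $Y$.

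Fix $G\in C_c^\infty$ with $\int G\ud x=1$. For $S\in Y$, problem \eqref{lin} is equivalent to
\[
\cA_US+G\int S\ud x=MG+\nabla\cdot f,
\]
as one sees by testing with $\chi_R$ and letting $R\to\infty$. We rewrite this equation as
\[
S-\mathcal B^{-1}\Bigl(\lambda w^{-2}S-G\int S\ud x\Bigr)=\mathcal B^{-1}(MG+\nabla\cdot f).
\]
The operator on the left is a compact perturbation of the identity of $Y$. An element of its kernel solves $\cA_US=0$ and has zero integral, so it vanishes by Lemma~\ref{lem:hom}. The Fredholm alternative gives a unique solution.

\medskip\noindent
\textit{Step 3: Uniformity in $U$.}
If \eqref{lin:est} were false, there would be solutions with $\|U_n\|_6\le K$, $\|S_n\|_Y=1$ and $|M_n|+\|f_n\|_X\to0$. Along a subsequence, $U_n\rightharpoonup U$ in $L^6$, while $S_n\to S$ weakly in $Y$ and strongly in $L^1\cap L^2$. The limit solves $\cA_US=0$ and has zero integral, so $S=0$. Then \eqref{apriori} gives $\|S_n\|_Y\to0$, a contradiction. The last assertion follows from \eqref{lin:est}, the same passage to the limit, and uniqueness.
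\end{proof}

\subsection{Truncated background and approximate solutions}

Set
\[
U_0=e^\Delta u_0,\qquad T=e^{\kappa\Delta}\Bigl(\pv\frac{g(x/|x|)}{|x|^3}\Bigr).
\]
The properties of these functions are listed in Lemma~\ref{lem:heat}. Following an idea of Bradshaw and Tsai \cite{BT}, we make $U_0$ small by removing it from a large ball. The smooth field
\[
B(x)=-x\times\int_0^1sU_0(sx)\ud s
\]
satisfies $\nabla\times B=U_0$, and it is bounded because $|U_0|\le C/|x|$. Thus
\[
W=U_0-\nabla\times(\chi_RB)=(1-\chi_R)U_0-\nabla\chi_R\times B
\]
is divergence-free and $\|W\|_\infty\le C/R$. We fix $R$ so large that $\|W\|_\infty\le1/4$. Observe that $W\in L^4\cap L^6$ and that both $W-U_0$ and $\cL W$ belong to $C_c^\infty$.

Given $V\in H$, put $U=W+V$. By Lemma~\ref{lem:heat},
\begin{equation}\label{UT}
\|UT\|_X\le C\|g\|_\infty\|\jx^{-1}U\|_2\le C\|g\|_\infty\|U\|_4,
\end{equation}
where $C=C(\kappa)$. Let $S[V]$ be the solution of \eqref{lin} with $f=-UT$, and define
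\[
\Theta[V]=T+S[V].
\]
Since $\cA_0T=0$, we have $\cA_U\Theta[V]=0$.

\begin{lemma}\label{lem:force}
Let $\kappa_0=\min\{\kappa,1\}$. If $\|V\|_H\le K$, then
\[
\|\Theta[V]\|_2\le\kappa^{-3/4}\bigl(C_0|M|+C_1\|g\|_\infty\bigr),
\]
where $C_0$ is an absolute constant and $C_1=C_1(K,u_0,\kappa_0)$.
\end{lemma}

\begin{proof}
Suppose first that $\kappa=1$. Write $S[V]=S_1+S_2$, where $S_1$ solves \eqref{lin} with $f=0$, and $S_2$ solves it with $M=0$. Lemma~\ref{lem:hom} gives $\|S_1\|_2\le C_0|M|$. Lemma~\ref{lem:lin} and \eqref{UT} give $\|T+S_2\|_2\le C_1\|g\|_\infty$, with $C_1$ depending only on a bound for $\|U\|_4+\|U\|_6$.

For general $\kappa$, the substitution
\[
\widetilde U(y)=\kappa^{-1/2}U(\sqrt\kappa\,y),\qquad\widetilde\Theta(y)=\kappa^{3/2}\Theta[V](\sqrt\kappa\,y)
\]
leads to the temperature problem with $\kappa=1$ and the same $M$ and $g$. It remains to note that $\|\Theta[V]\|_2=\kappa^{-3/4}\|\widetilde\Theta\|_2$ and $\|\widetilde U\|_p\le\kappa_0^{-1}\|U\|_p$ for $p=4,6$.
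\end{proof}

We now fix
\begin{equation}\label{K}
K=2\bigl(\|W\|_4^2+2\|\cL W\|_2+2C_0\kappa_0^{-3/4}|M|+2\bigr)
\end{equation}
and $\eps_0=1/C_1(K,u_0,\kappa_0)$. This choice is not circular, because $C_0$ does not depend on $K$.

Choose a sequence $\varphi_j\in C^\infty_{c,\sigma}$ such that, for each $k$, the members supported in $B_k$ are $H^1$-dense among the fields of $C^\infty_{c,\sigma}$ supported in $B_k$. Let $H_n$ be the span of $\varphi_1,\dots,\varphi_n$.

\begin{lemma}\label{lem:galerkin}
Assume \eqref{gsmall}. For every $n$ there is $V_n\in H_n$ with $\|V_n\|_H\le K$ such that $U_n=W+V_n$ satisfies
\begin{equation}\label{galerkin}
\int\bigl(\cL U_n+U_n\cdot\nabla U_n-\Theta[V_n]e_3\bigr)\cdot\varphi\ud x=0\qquad\text{for all }\varphi\in H_n .
\end{equation}
\end{lemma}

\begin{proof}
For $V\in H_n$ and $U=W+V$, define $N(V)\in H_n$ by
\[
(N(V),\varphi)_H=\int\bigl(\cL U+U\cdot\nabla U-\Theta[V]e_3\bigr)\cdot\varphi\ud x,\qquad\varphi\in H_n .
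\]
The map $N$ is continuous by Lemma~\ref{lem:lin}. Integration by parts gives $\int\cL V\cdot V\ud x=\|V\|_H^2$ and
\[
\Bigl|\int(U\cdot\nabla U)\cdot V\ud x\Bigr|=\Bigl|\int(U\cdot\nabla V)\cdot W\ud x\Bigr|
\le\|W\|_4^2\|V\|_H+\tfrac14\|V\|_H^2,
\]
where we used $\|V\|_2\|\nabla V\|_2\le\|V\|_H^2$. Since $\|V\|_2\le2\|V\|_H$, Lemma~\ref{lem:force} and \eqref{K} show that, on the sphere $\|V\|_H=K$,
\[
(N(V),V)_H\ge K\bigl(\tfrac34K-\|W\|_4^2-2\|\cL W\|_2-2\|\Theta[V]\|_2\bigr)\ge\tfrac14K^2 .
\]
By Brouwer's theorem, $N$ has a zero inside this sphere.
\end{proof}

\subsection{Regularity of weak solutions}

\begin{lemma}\label{lem:reg}
Let $(U,\Theta)$ be a weak solution of \eqref{eqU}--\eqref{eqT} with $U-U_0\in H^1$ and $\Theta\in H^1$. Then $U,\Theta\in W^{k,6}(\R^3)$ for every $k$, and
\begin{equation}\label{holder}
\|U\|_{C^{1/4}(\R^3)}\le C(\kappa)\bigl(1+\|U\|_6+\|\Theta\|_6\bigr)^4 .
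\end{equation}
Equation \eqref{eqU} holds with a smooth pressure given by
\begin{equation}\label{pressure}
\nabla P=(I-\mathbb P)\bigl(\Theta e_3-\nabla\cdot(U\otimes U)\bigr),
\end{equation}
where $\mathbb P$ is the Leray projection.
\end{lemma}

\begin{proof}
Define $u$ and $\theta$ by \eqref{ss}. The functions $u-e^{t\Delta}u_0$ and $\theta$ belong to $C([\frac12,1];H^1)$. They solve the Stokes system and the heat equation, with right-hand sides in $C([\frac12,1];H^{-1})$. Uniqueness for these linear problems gives \eqref{pressure} and
\begin{align*}
U&=e^{\Delta/2}u(\tfrac12)+\int_{1/2}^1e^{(1-s)\Delta}\mathbb P\bigl(\theta e_3-\nabla\cdot(u\otimes u)\bigr)(s)\ud s,\\
\Theta&=e^{\kappa\Delta/2}\theta(\tfrac12)-\int_{1/2}^1e^{\kappa(1-s)\Delta}\nabla\cdot(u\theta)(s)\ud s .
\end{align*}
For $s\in[\frac12,1]$, the norms of $u(s)$ and $\theta(s)$ are comparable with those of the profiles. For $0<\tau\le1$, the operator $\nabla e^{\tau\Delta}$ has norm at most $C\tau^{-7/8}$, both from $L^3$ to $L^{12}$ and from $L^6$ to $C^{1/4}$. With $n_p=\|U\|_p+\|\Theta\|_p$, we obtain
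\[
n_{12}\le C(n_6+n_6^2),\qquad\|U\|_{C^{1/4}}+\|\Theta\|_{C^{1/4}}\le C(n_6+n_{12}^2),
\]
which proves \eqref{holder}. Finally, the intersection of $L^\infty$ with the Bessel potential space $H^{\sigma,6}$ is an algebra for each $\sigma\ge0$. If $U,\Theta\in H^{\sigma,6}$, the two formulas therefore give $U,\Theta\in H^{\sigma+1/2,6}$, and we conclude by induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $V_n$ be given by Lemma~\ref{lem:galerkin}. A subsequence converges to some $V$, weakly in $H$ and strongly in $L^4_{\rm loc}$. Put $U=W+V$ and $\Theta=\Theta[V]$, so that \eqref{eqT} holds. We have $U_n\rightharpoonup U$ in $L^4\cap L^6$, and hence $U_nT\rightharpoonup UT$ in $X$. By Lemma~\ref{lem:lin}, $\Theta[V_n]\to\Theta$ in $L^2$. We may thus pass to the limit in \eqref{galerkin} for each $\varphi=\varphi_j$. By the choice of these fields, \eqref{eqU} holds weakly.

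Lemma~\ref{lem:reg} and the Sobolev embedding show that the profile is smooth with bounded derivatives. Therefore \eqref{ss} is a classical solution of \eqref{B}. We have $U-U_0\in H^1$ and
\[
\|u(t)-e^{t\Delta}u_0\|_2=t^{1/4}\|U-U_0\|_2,
\]
so $u(t)\to u_0$ in $L^2_{\rm loc}$. The function $D=\Theta-e^{\kappa\Delta}\theta_0=S[V]-Me^{\kappa\Delta}\delta_0$ belongs to $Y\subset L^1\cap H^1$ and has zero integral. For $\varphi\in C_c^\infty$, dominated convergence gives
\[
\int\bigl(\theta(t)-e^{\kappa t\Delta}\theta_0\bigr)\varphi\ud x=\int D(y)\,\varphi(\sqrt t\,y)\ud y\longrightarrow0\qquad\text{as }t\to0 .
\]
Hence $\theta(t)\to\theta_0$ in the sense of distributions.

If the data are axisymmetric, then so are $W$ and $T$. In that case we carry out the construction with axisymmetric fields $\varphi_j$ only. The function $\Theta[V]$ is axisymmetric by the uniqueness in Lemma~\ref{lem:lin}, and \eqref{eqU} holds for axisymmetric test fields. For an axisymmetric pair, the weak form of \eqref{eqU} does not change when the test field is averaged over the symmetry group. Thus \eqref{eqU} holds for all test fields. \qed

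\section{Dimensions of large thermals}

Throughout this section, $(U,\Theta)$ is a thermal with total heat $M\ge2$, and
\[
E=\|U\|_H^2 .
\]
By Lemmas~\ref{lem:hom} and~\ref{lem:reg}, the profile is smooth with bounded derivatives, $\Theta$ is positive, and \eqref{hom:est} holds. Since $\Theta\in L^{6/5}$ and $U\in L^4$, formula \eqref{pressure} allows us to take $P\in L^2$.

\subsection{Integral identities}

Testing \eqref{eqT} with $\chi_R\phi$ and letting $R\to\infty$, we get
\begin{equation}\label{moment}
\int\Theta\,\bigl(\kappa\Delta\phi+(U-\tfrac x2)\cdot\nabla\phi\bigr)\ud x=0
\end{equation}
for every smooth $\phi$ such that $\Theta\,(|\phi|+\jx|\nabla\phi|+|\Delta\phi|)$ is integrable.

\begin{lemma}\label{lem:id}
All moments of $\Theta$ are finite, $\jx\nabla U\in L^2$, and
\begin{equation}\label{energy}
E=\int\Theta\,U_3\ud x=\tfrac12MZ\le\tfrac12ML .
\end{equation}
\end{lemma}

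\begin{proof}
Let $\beta(s)=s/(1+\eps s)$. Since $\beta$ is concave and $U$ is bounded, identity \eqref{moment} with $\phi=\beta(\jx^k)$, $k\ge1$, gives
\[
0\le\int\Theta\,\beta'(\jx^k)\bigl(C-\tfrac k4\jx^k\bigr)\ud x,
\]
with $C$ independent of $\eps$. As $\eps\to0$, we find that $\jx^k\Theta\in L^1$. We may now take $\phi=x_3$ in \eqref{moment}, and we obtain $\int\Theta U_3\ud x=\frac12MZ$.

Next, suppose that $\phi$, $\jx\nabla\phi$ and $\Delta\phi$ are bounded. We multiply \eqref{eqU} by $\chi_R\phi U$ and let $R\to\infty$. This yields
\begin{multline*}
\int\bigl(|\nabla U|^2+\tfrac14|U|^2\bigr)\phi\ud x+\frac14\int|U|^2\,x\cdot\nabla\phi\ud x\\
=\int\Bigl(\tfrac12|U|^2\Delta\phi+\bigl(\tfrac12|U|^2+P\bigr)U\cdot\nabla\phi+\Theta U_3\phi\Bigr)\ud x .
\end{multline*}
The choice $\phi=1$ completes the proof of \eqref{energy}. For $\phi=\beta(\jx^2)$, we have $x\cdot\nabla\phi\ge0$, $\Delta\phi\le6$ and $|\nabla\phi|\le2\phi^{1/2}\le2\jx$. The right-hand side is then at most
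\[
3\|U\|_2^2+\bigl(\|U\|_4^2+2\|P\|_2+\|\jx\Theta\|_2\bigr)\|\phi^{1/2}U\|_2 .
\]
By Young's inequality, $\int|\nabla U|^2\phi\ud x$ is bounded uniformly in $\eps$. Hence $\jx\nabla U\in L^2$.
\end{proof}

\subsection{Estimates for an arbitrary Prandtl number}

\begin{lemma}\label{lem:lower}
We have $L\ge cM^{1/4}$ with an absolute constant $c$.
\end{lemma}

\begin{proof}
Fix $\Phi\in C^\infty_{c,\sigma}$ with $\Phi=e_3$ in the unit ball. We test \eqref{eqU} with $\Phi(x/\rho)$, $\rho\ge1$, and move all derivatives onto the test field. By Chebyshev's inequality, the heat outside $B_\rho$ is at most $ML^2/\rho^2$. Hence
\[
M\Bigl(1-\frac{CL^2}{\rho^2}\Bigr)\le\int\Theta\,\Phi_3(x/\rho)\ud x\le C\rho^{3/2}\|U\|_2+\frac C\rho\|U\|_2^2 .
\]
By \eqref{energy}, $\|U\|_2^2\le2ML$. Taking for $\rho$ a large absolute multiple of $1+L$, we obtain $M\le C(1+L)^{3/2}(ML)^{1/2}$. Thus $M\le CL(1+L)^3$, and the claim follows because $M\ge2$.
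\end{proof}

The upper bound expresses the fact that heat can be kept far from the origin only if the velocity balances the drift $-x/2$ along the way, and this costs energy.

\begin{lemma}\label{lem:upper}
We have $L\le C(\kappa)(M\log M)^{1/2}$.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $\kappa$. By \eqref{energy} and \eqref{hom:est}, $E\le\|\Theta\|_2\|U\|_2\le CM\sqrt E$. So $E\le CM^2$, and \eqref{holder} gives $\|U\|_{C^{1/4}}\le CM^4$.

We use an inequality of Brezis--Gallouet type \cite{BG}. If $f$ is a smooth function on the unit disc and $\|f\|_{C^{1/4}}\le\Lambda$ with $\Lambda\ge2$, then
\begin{equation}\label{BG}
|f(0)|\le1+C\|f\|_{H^1}(\log\Lambda)^{1/2}.
\end{equation}
Indeed, let $\bar f(s)$ be the mean of $f$ over the circle of radius $s$. Then $|f(0)-\bar f(\Lambda^{-4})|\le1$, and $|\bar f(s_0)|\le C\|f\|_{L^2}$ for some $s_0\in(\frac12,1)$. The Cauchy--Schwarz inequality gives $|\bar f(s)-\bar f(s_0)|\le C\|\nabla f\|_{L^2}|\log(s/s_0)|^{1/2}$, and \eqref{BG} follows.

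For $\rho\ge1$, set
\[
U^*(\rho)=\max_{|x|=\rho}|U|,\qquad e(\rho)=\int_{|x|=\rho}\bigl(|\nabla U|^2+|U|^2\bigr)\ud\sigma .
\]
Geodesic discs of radius one on these spheres are uniformly bi-Lipschitz to the unit disc. By \eqref{BG}, $U^*\le C+C(e\log M)^{1/2}$. Since $\int_1^\infty e\ud\rho\le4E$, we get
\[
\int_1^\rho U^*(s)\ud s\le C\rho+C(\rho E\log M)^{1/2}.
\]

Let $\overline\Theta(\rho)$ be the mean of $\Theta$ over the sphere $|x|=\rho$. Integrating \eqref{eqT} over $B_\rho$ and using $\Theta>0$, we find
\[
\kappa\,\overline\Theta{}'(\rho)\le\bigl(U^*(\rho)-\tfrac\rho2\bigr)\overline\Theta(\rho).
\]
As $\overline\Theta(1)\le CM$, Gronwall's lemma shows that
\[
\overline\Theta(\rho)\le CMe^{-\rho^2/(8\kappa)}\qquad\text{for }\rho\ge\rho_*=C(1+E\log M)^{1/3}.
\]
Consequently $L^2\le\rho_*^2+C$. Together with \eqref{energy}, this gives $L^3\le C(1+ML\log M)$, which proves the lemma.
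\end{proof}

\subsection{Axisymmetric thermals at Prandtl number one}

From now on, $\kappa=1$ and the thermal is axisymmetric. Its vorticity has the form $\Omega=\nabla\times U=\eta\,x^\perp$. Denote by $U_r=x'\cdot(U_1,U_2)/r$ the horizontal radial velocity. The functions $\eta$, $U_r/r$, $U_3$ and $\Theta$ are smooth in the variables $(r^2,x_3)$, and $|\eta|\le\|\nabla\Omega\|_\infty$.

The combination $\eta-\Theta/2$ is known from the regularity theory of the axisymmetric Boussinesq system; see \cite{HR,HHZ}. We show that it vanishes for a thermal. The reason is the loss of $L^1$ norm through the axis, familiar from the axisymmetric Navier--Stokes equations \cite{GS}.

\begin{lemma}\label{lem:exact}
Relations \eqref{exact} hold, and
\begin{equation}\label{TE}
\tfrac43\|\nabla\Theta\|_2^2=\|\Theta\|_2^2\le3E .
\end{equation}
\end{lemma}

\begin{proof}
We first check that $\eta\in L^1$. For $R\ge2$, split the shell $R<|x|<2R$ into the parts where $r<1/R$ and $r>1/R$. On the first part we use the boundedness of $\eta$. On the second we use $|\eta|=|\Omega|/r$, the Cauchy--Schwarz inequality and $\jx\Omega\in L^2$. This gives
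\[
\int_{R<|x|<2R}|\eta|\ud x=O\bigl(R^{-1}+R^{-1}(R\log R)^{1/2}\bigr),
\]
which is summable over dyadic $R$.

The curl of \eqref{eqU} reads
\[
\cA_U\eta-\frac2r\partial_r\eta=-\frac1r\partial_r\Theta .
\]
By \eqref{eqT}, the function $\zeta=\eta-\Theta/2\in L^1\cap L^\infty$ therefore satisfies $\cA_U\zeta-\frac2r\partial_r\zeta=0$. With $F_\eps$ from \eqref{Feps}, we have
\begin{equation}\label{zeta}
\Bigl(\cA_U-\frac2r\partial_r\Bigr)F_\eps(\zeta)=\tfrac32\bigl(\zeta F_\eps'(\zeta)-F_\eps(\zeta)\bigr)-F_\eps''(\zeta)|\nabla\zeta|^2 .
\end{equation}
We test with $\chi_R$ and let $R\to\infty$. Since $\ud x=2\pi r\ud r\ud x_3$ and $|\partial_r\chi_R|\le Cr/R^2$, the term with $\frac2r\partial_r$ leaves only an integral over the axis:
\[
\int F_\eps''(\zeta)|\nabla\zeta|^2\ud x+4\pi\int_\R F_\eps(\zeta)\big|_{r=0}\ud x_3
=\frac32\int\bigl(\zeta F_\eps'(\zeta)-F_\eps(\zeta)\bigr)\ud x .
\]
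The last integral tends to zero as $\eps\to0$. Hence $\zeta=0$ on the axis, and the right-hand side of \eqref{zeta} tends to zero in $L^1(\R^3)$.

Now regard all functions as functions of $(y,x_3)\in\R^4\times\R$, with $r=|y|$. The operator in \eqref{zeta} becomes $-\Delta_{\R^5}+b\cdot\nabla-\frac32$, with the smooth field
\[
b=\bigl((U_r/r-\tfrac12)\,y,\ U_3-\tfrac12x_3\bigr).
\]
Convergence in $L^1(\R^3)$ implies convergence in $L^1_{\rm loc}(\R^5)$. So $|\zeta|$ is a distributional, and hence smooth, solution of
\[
-\Delta_{\R^5}|\zeta|+b\cdot\nabla|\zeta|=\tfrac32|\zeta|\ge0 .
\]
It vanishes at $y=0$, and the strong maximum principle gives $\zeta\equiv0$. This is the first relation in \eqref{exact}.

It follows that $rU_r\Theta=2(U\times\Omega)_3$. The field $U\times\Omega=\frac12\nabla|U|^2-\nabla\cdot(U\otimes U)$ has zero integral, because $U\in H^1$. Identity \eqref{moment} with $\phi=r^2$ now gives
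\[
\int r^2\Theta\ud x=4M+2\int rU_r\Theta\ud x=4M .
\]

Finally, $\|r\Theta\|_2=2\|\Omega\|_2=2\|\nabla U\|_2\le2\sqrt E$. By integration by parts in $x'$ and \eqref{hom:est},
\[
\|\Theta\|_2^2=-\int r\Theta\,\partial_r\Theta\ud x\le2\sqrt E\,\|\nabla\Theta\|_2=\sqrt{3E}\,\|\Theta\|_2,
\]
which proves \eqref{TE}.
\end{proof}

Estimate \eqref{TE} allows us to remove the logarithm from Lemma~\ref{lem:upper}.

\begin{lemma}\label{lem:sharp}
We have $L\le CM^{1/2}$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $U^\sharp(z)=\sup_{x'}|U_3(x',z)|$. We claim that
\begin{equation}\label{sharp}
\int_\R U^\sharp(z)^2\ud z\le CE .
\end{equation}
Since $U_3$ is radial in $x'$, for almost every $z$ we have
\[
\sup_{r\ge1}|U_3|^2\le2\int_1^\infty|U_3|\,|\partial_rU_3|\,r\ud r\le C\|U_3(\cdot,z)\|_{H^1(\R^2)}^2 .
\]
Near the axis we use the equation $-\Delta U_3=(\nabla\times\Omega)_3=\Theta+\frac r2\partial_r\Theta$. By \eqref{TE}, the function $f=\chi(r)U_3$ satisfies $\|f\|_2+\|\Delta f\|_2\le C\sqrt E$, and so $\|f\|_{H^2(\R^3)}^2\le CE$. On almost every horizontal plane,
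\[
\sup_{r\le1}|U_3|^2\le C\|f(\cdot,z)\|_{H^2(\R^2)}^2 .
\]
Integration of the two bounds in $z$ proves \eqref{sharp}.

Put $m(z)=\int_{\R^2}\Theta\ud x'$ and $j(z)=\int_{\R^2}\Theta U_3\ud x'$. Identity \eqref{moment}, applied to functions $\phi(x_3)$ with $\phi'\in C_c^\infty(\R)$, shows that $m$ is locally absolutely continuous and
\[
m'=j-\tfrac z2m,\qquad|j|\le U^\sharp m .
\]
There is $z_0\in[0,1]$ with $m(z_0)\le M$. We apply Gronwall's lemma to $e^{z^2/4}m$ on both sides of $z_0$. By \eqref{sharp},
\[
m(z)\le M\exp\Bigl(\frac{1-z^2}4+C\sqrt{E(1+|z|)}\Bigr).
\]
Hence $m(z)\le Me^{-z^2/8}$ for $|z|\ge C(1+E)^{1/3}$. Combining this with \eqref{exact} and \eqref{energy}, we obtain
\[
L^2=4+\frac1M\int_\R z^2m(z)\ud z\le C(1+ML)^{2/3},
\]
and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:size}}

Part (i) consists of Lemmas~\ref{lem:lower} and~\ref{lem:upper}. In part (ii), relations \eqref{exact} and the upper bound for $L$ are given by Lemmas~\ref{lem:exact} and~\ref{lem:sharp}, and $Z\le L$ by the Cauchy--Schwarz inequality. It remains to bound $Z$ from below.

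By \eqref{exact} and Chebyshev's inequality, each of the sets $\{r>4\}$ and $\{|x_3|>2L\}$ carries at most a quarter of the heat. The remaining cylinder has volume $64\pi L$. Therefore, by \eqref{TE} and \eqref{energy},
\[
\frac{M^2}4\le64\pi L\,\|\Theta\|_2^2\le96\pi\,MZL .
\]
Thus $ZL\ge M/(384\pi)$, and Lemma~\ref{lem:sharp} gives $Z\ge cM^{1/2}$. \qed

\appendix

\section{Heat equation with homogeneous data}

We record the standard facts about the linear profiles $U_0$ and $T$.

\begin{lemma}\label{lem:heat}
Assume \eqref{data2}. The functions $U_0$ and $T$ are smooth and satisfy $\cL U_0=0$, $\nabla\cdot U_0=0$ and $\cA_0T=0$. For every $k\ge0$,
\[
|\nabla^kU_0(x)|\le C(k)\|a\|_\infty\jx^{-1},\qquad
|\nabla^kT(x)|\le C(k,\kappa)\|g\|_\infty\jx^{-3}.
\]
\end{lemma}

\begin{proof}
The heat evolutions of homogeneous distributions of degrees $-1$ and $-3$ have the form \eqref{ss}, and this gives the equations. Let $\Gamma$ be a derivative of the kernel of $e^{\kappa\Delta}$. Since $g$ has zero mean, the corresponding derivative of $T$ equals
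\[
\int_{|y|<1}\bigl(\Gamma(x-y)-\Gamma(x)\bigr)\frac{g(y/|y|)}{|y|^3}\ud y
+\int_{|y|>1}\Gamma(x-y)\frac{g(y/|y|)}{|y|^3}\ud y .
\]
By the mean value theorem, the first integral is bounded by $C\|g\|_\infty e^{-c|x|^2}$. The second is bounded by $C\|g\|_\infty\jx^{-3}$, because $\langle y\rangle^{-3}\le C\jx^{-3}\langle x-y\rangle^3$. The argument for $U_0$ is the same, and no subtraction is needed.
\end{proof}

\end{document}
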